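\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Self-similar axisymmetric Euler flows]{Existence of self-similar axisymmetric Euler flows for homogeneous data of degree $-\alpha\in(-1,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the incompressible Euler equations in $\R^3$ with $(-\alpha)$-homogeneous initial data that are axisymmetric without swirl. For $-1<\alpha<1$, results of Shvydkoy and Abe show that no rotational datum of this kind with a $C^2$ profile is stationary. We prove that every such datum generates a forward self-similar weak solution. The angular profile need only have bounded variation. There is no restriction on its size or on the sign of the vorticity, so conical vortex sheets are included. The vorticity of the solution is a measure, and the solution obeys a renormalized Bernoulli law.

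In contrast with the planar case, concentration of energy leaves a force in the limit of axisymmetric flows. The main step is to show that self-similarity rules out such concentration.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the Cauchy problem for the Euler equations in $\R^3$,
\begin{equation}\label{euler}
\partial_tu+u\cdot\nabla u+\nabla p=0,\qquad \nabla\cdot u=0,\qquad u|_{t=0}=u_0,
\end{equation}
when $u_0$ is \emph{$(-\alpha)$-homogeneous}, that is, $u_0(x)=\lambda^\alpha u_0(\lambda x)$ for all $\lambda>0$. For $\alpha>-1$, a solution is \emph{forward self-similar} if
\begin{equation}\label{ansatz}
u(x,t)=\lambda^{-\alpha}U(x/\lambda),\qquad p(x,t)=\lambda^{-2\alpha}P(x/\lambda),\qquad \lambda=((1+\alpha)t)^{\frac1{1+\alpha}}.
\end{equation}
The equations for the profile are
\begin{equation}\label{profile}
-\alpha U-y\cdot\nabla U+\nabla\cdot(U\otimes U)+\nabla P=0,\qquad \nabla\cdot U=0.
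\end{equation}

The simplest self-similar solutions are the stationary ones, $U=u_0$. Shvydkoy \cite{Shv} excluded rotational axisymmetric solutions of this type, of class $C^2$ away from the origin, for $0\le\alpha\le2$. Abe \cite{Abe} extended this to $-2<\alpha<0$ for flows without swirl, and constructed rotational swirl-free solutions for $|\alpha|>2$. In the range $-1<\alpha<1$, which contains the Riemann scaling $\alpha=0$ and the Onsager scaling $\alpha=2/3$, such a datum must therefore move. We ask whether it can do so without losing its scale invariance.

For the Navier--Stokes equations, Jia and \v Sver\'ak \cite{JS} answered the corresponding question for large data. For the Euler equations, the existence theory is planar. Elling \cite{Ell13,Ell16} and Shao, Wei and Zhang \cite{SWZ23} constructed algebraic spirals by perturbing a radial vortex, and \cite{SWZ25} treats vortex sheets with many symmetric branches. Choi \cite{Choi} removed the smallness and sign conditions for data with a $C^1$ profile. Hou, Qin, Song and Zhang \cite{HQSZ} gave a Lagrangian construction. In three dimensions, one can reverse time in a self-similar blow-up solution such as that of Elgindi \cite{Elg}, but the datum is then an output of the construction. We know of no earlier existence theorem for a general class of prescribed three-dimensional data.

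\subsection{Statement of the main result}

Let $(r,\phi,z)$ be cylindrical coordinates, and let $z=\rho\cos\theta$, $r=\rho\sin\theta$. We write $B_R$ for the ball $\{\rho<R\}$ and $D_R$ for its cross-section, a half disk in the $(r,z)$-plane with area element $\mathrm dA=\mathrm dr\dd z$. An axisymmetric field without swirl $U=U^re_r+U^ze_z$ has $\nabla\times U=\omega e_\phi$, where $\omega=\partial_zU^r-\partial_rU^z$.

We write the solenoidal homogeneous fields of this type as
\begin{equation}\label{data}
u_0=\rho^{-\alpha}(fe_\rho+ae_\theta),\qquad a(\theta)=-\frac{2-\alpha}{\sin\theta}\int_0^\theta f(s)\sin s\dd s,\qquad \int_0^\pi f(s)\sin s\dd s=0.
\end{equation}
Their vorticity is
\[
\omega_0=\rho^{-1-\alpha}g(\theta),\qquad g=(1-\alpha)a-f'.
\]
If $f\in BV(0,\pi)$, then $g$ is a finite signed measure, and each jump of $f$ is a conical vortex sheet. We call the datum \emph{regular} if $f\in C^1[0,\pi]$ and $\omega_0/r$ is continuous in $\R^3\setminus\{0\}$.

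\begin{thm}\label{main}
Let $-1<\alpha<1$, and let $u_0$ be given by \eqref{data} with $f\in BV(0,\pi)$. There exists a distributional solution $(U,P)\in L^2_\loc(\R^3)\times L^1_\loc(\R^3)$ of \eqref{profile}, axisymmetric without swirl, with the following properties.

\noindent(i) The vorticity $\omega$ is a measure, and
\begin{equation}\label{bounds}
|\omega|(D_R)\le CR^{1-\alpha},\qquad \int_{B_R}|U|^2\dd y\le CR^{3-2\alpha}\log R,\qquad R\ge2.
\end{equation}
(ii) The field $u$ in \eqref{ansatz} belongs to $L^2_\loc(\R^3\times[0,\infty))$ and to $C([0,\infty);L^s_\loc(\R^3))$ for $1\le s<2$. It is a weak solution of \eqref{euler} with $u(\cdot,0)=u_0$.

\noindent(iii) Let $W=U-y$ and $\Pi=P+\frac12|W|^2-\frac\alpha2|y|^2$. For every bounded $\beta\in C^1(\R)$ with bounded derivative,
\begin{equation}\label{law}
\nabla\cdot(\beta(\Pi)W)+3\beta(\Pi)=-(1-\alpha)\beta'(\Pi)|W|^2.
\end{equation}
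(iv) If $u_0$ is regular, then $\omega/r\in L^{3/(2+\alpha),\infty}(\R^3)$ and $u\in C([0,\infty);L^2_\loc(\R^3))$.
\end{thm}

\begin{rems}
(i) The condition $\alpha>-1$ says that $\lambda\to0$ as $t\to0$. For $g\ne0$, the condition $\alpha<1$ says that $|\omega_0|(D_1)<\infty$. The theorem thus covers all degrees for which the scaling is forward and the circulation is locally finite.

\noindent(ii) The law \eqref{law} expresses conservation of energy at a regularity where the energy flux need not be integrable. On an open set where $U\in L^3$ and $P\in L^{3/2}$, letting $\beta$ tend to the identity gives the usual local energy equality.

\noindent(iii) By time reversal, each datum in Theorem \ref{main} is also the terminal value of a backward self-similar weak solution. This is not a blow-up result, since the profile need not be smooth.

\noindent(iv) The theorem falls short of a full inviscid analogue of \cite{JS}. We do not treat swirl, nonsymmetric data, or $\alpha\ge1$. We do not prove uniqueness, nor that a sheet remains a surface. For data that are not regular, we do not know whether the logarithm in \eqref{bounds} is needed. The rigidity questions for stationary flows discussed in \cite{Shv,Abe} are not addressed.
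\end{rems}

\subsection{Concentration in axisymmetric flows}

A bound on the mass of the vorticity does not give compactness of the velocity in $L^2$. In the plane this is often harmless. The weak limit still solves the equations if the vorticity has one sign \cite{Del91}, or if the flows are stationary \cite{DM}.

Delort \cite{Del92} showed that this cancellation fails for axisymmetric flows. A thin vortex ring is under a tension proportional to its energy, so energy lost in rings reappears as a force. One therefore needs strong convergence. Jiu and Xin \cite{JX06,JX07} studied strong convergence of axisymmetric approximations, in particular of stationary ones with vorticity of one sign. Here the vorticity may change sign, the total energy is infinite, and even a local energy bound has to be proved.

\subsection{Ideas of the proof}

Set $c=1-\alpha>0$ and $W^\perp=e_\phi\times W$. For smooth profiles, \eqref{profile} reads
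\[
\omega W^\perp+cW+\nabla\Pi=0,\qquad \nabla\cdot W=-3.
\]
Hence $W\cdot\nabla\Pi=-c|W|^2$. The function $\Pi$ is the analogue of the head pressure used in \cite{NRS}; see \cite{CIV} for the role of the threshold $\alpha=1$ in backward self-similarity. The drop of $\Pi$ along a trajectory of $W$ measures the action $\int|W|^2\dd t$. We use this fact in each of the last three steps below.

(I) \emph{Approximation.} We cut off the initial vorticity near the origin, and find the profile as a fixed point for the map that sends a particle to its initial position. This step is in the Lagrangian spirit of \cite{HQSZ}. The cut-off produces a force perpendicular to $W$, so the identity for $W\cdot\nabla\Pi$ stays exact.

(II) \emph{Confinement.} The action bounds the mean length of the trajectories that carry vorticity. It follows that $\Pi$ is close to $c\rho^2/2$ on most large spheres. A particle crossing between two such spheres has a known action, so it cannot cross quickly. This bounds the vorticity in a ball by the total variation of $g$ alone.

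(III) \emph{The set $\{\Pi\ge-k\}$.} Energy can concentrate only in narrow wells of the stream function, by the truncation argument of Boccardo and Murat \cite{BM}. Little fluid enters such wells, and each particle has only a bounded action to spend in this set.

(IV) \emph{The set $\{\Pi<-k\}$.} The energy in this set is controlled by the integral of $-\Pi$. Its projections on the two coordinate axes are small. We integrate the momentum equation over the corresponding strips, as DiPerna and Majda \cite{DM} did in the plane. The additional hoop stress has a favorable sign.

\subsection{Organization of the paper}

In Section 2, we construct the approximate profiles. In Section 3, we bound their vorticity uniformly and estimate the force. In Section 4, we prove the two energy estimates. In Section 5, we pass to the limit and identify the initial datum.

\section{The existence of approximate profiles}

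We first record bounds for the Biot--Savart law and define the label of a particle. We then solve the regularized problem and construct its Bernoulli function. Throughout,
\[
c=1-\alpha,\qquad q=\frac3{2+\alpha}\in(1,3),\qquad \nu=\frac{1-|\alpha|}2.
\]
Scalar functions are axisymmetric, and velocities are axisymmetric without swirl. In Sections 2--4, $u_0$ is a regular datum with $\|g\|_{L^1(0,\pi)}\le M$. Constants depend only on $\alpha$ and $M$ unless indicated otherwise.

\subsection{The Biot--Savart law}

Let $d(y,y')$ be the distance between $(r,z)$ and $(r',z')$. Since $\mathrm dy=2\pi r\dd A$,
\begin{equation}\label{kernel}
\sup_y\int_{B_R}d(y,y')^{-s}\dd y'\le C_sR^{3-s},\qquad 0\le s<2.
\end{equation}
Fix $p_0\in(\max\{2,q\},3)$ and put $\mu=2-3/p_0\in(0,1)$. For $\eta\in L^{p_0}\cap L^\infty(\R^3)$, set
\[
K[\eta](y)=\frac1{4\pi}\int_{\R^3}(r\eta e_\phi)(y')\times\left(\frac{y-y'}{|y-y'|^3}+\frac{y'}{|y'|^3}\right)\dd y'.
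\]

\begin{prop}\label{BS}
The field $U=K[\eta]$ is solenoidal, and its vorticity is $\omega=r\eta$. For every $R>0$ there is a constant vector $b$ such that
\begin{equation}\label{BSbound}
|U(y)-b|\le\frac1{4\pi}\int_{B_{2R}}\frac{|\eta(y')|}{d(y,y')}\dd y'+CR\int_{|y'|>2R}\frac{|\eta(y')|}{|y'|^2}\dd y',\qquad y\in B_R.
\end{equation}
Moreover, $|U(y)|\le C\|\eta\|_{L^{p_0}}(1+|y|)^\mu$ and $U\in W^{1,s}_\loc$ for all $s<\infty$. On $B_R$, the field $U$ is log-Lipschitz with a constant depending only on $R$ and $\|\eta\|_{L^{p_0}\cap L^\infty}$.
\end{prop}

\begin{proof}
Integration over a circle gives
\[
\int_0^{2\pi}\frac{r'\dd\phi'}{|y-y'|^2}=\frac{2\pi r'}{d(y,y')\sqrt{(r+r')^2+(z-z')^2}}\le\frac{2\pi}{d(y,y')}.
\]
For $|y'|>2R$, the bracket in the definition of $K$ is $O(R|y'|^{-3})$. This proves \eqref{BSbound}. The exponent conjugate to $p_0$ lies in $(3/2,2)$. By \eqref{kernel} and H\"older's inequality, the right-hand side of \eqref{BSbound} is at most $C\|\eta\|_{L^{p_0}}R^\mu$. The growth bound follows because $U(0)=0$. The other assertions are standard, since the vorticity is solenoidal and locally bounded.
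\end{proof}

\subsection{The label map}

Let $U$ be solenoidal and locally log-Lipschitz, with $|U|\le A_0(1+|y|)^\mu$. The flow $X_t$ of $W=U-y$ is a group of homeomorphisms, and $|X_t(E)|=e^{-3t}|E|$. We write $\Lambda\varphi=3\varphi+\rho\partial_\rho\varphi$.

\begin{prop}\label{label}
The limit $Y=\lim_{t\to\infty}e^{-t}X_{-t}$ exists locally uniformly. It preserves Lebesgue measure, and
\begin{equation}\label{Y}
Y\circ X_t=e^{-t}Y,\qquad |Y(y)-y|\le C(A_0)(1+|y|)^\mu.
\end{equation}
If $\varphi$ and $\rho\partial_\rho\varphi$ are continuous, then in the sense of distributions
\begin{equation}\label{transport}
\nabla\cdot(\varphi(Y)W)=-(\Lambda\varphi)(Y).
\end{equation}
\end{prop}

\begin{proof}
The maps $Z_t=e^{-t}X_{-t}$ preserve measure, and for $t\ge0$,
\[
|\partial_tZ_t|=e^{-t}|U(e^tZ_t)|\le A_0e^{-(1-\mu)t}(1+|Z_t|)^\mu.
\]
Thus $(1+|Z_t(y)|)^{1-\mu}-(1+|y|)^{1-\mu}$ is bounded uniformly in $t$ and $y$. This gives the convergence and \eqref{Y}. It also shows that the $Z_t$ are uniformly proper, so $Y$ preserves measure. For a test function $\kappa$,
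\[
\int\varphi(Y)\,\kappa\circ X_t\dd y=e^{3t}\int\varphi(e^tY)\kappa\dd y.
\]
Differentiation at $t=0$ gives \eqref{transport}.
\end{proof}

We call $Y$ the \emph{label map}. If $Y(y)\neq0$, then the backward trajectory of $y$ tends to infinity. This holds for almost every $y$.

Let $\eta_0=\omega_0/r$. Then
\begin{equation}\label{eta0}
\Lambda\eta_0=c\eta_0,\qquad \int_{B_R}|\eta_0|\dd x\le CR^c,\qquad \eta_0\in L^{q,\infty}(\R^3).
\end{equation}
Take a smooth nondecreasing function $\chi$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. For $\eps>0$, set
\[
\zeta_\eps=\chi(\rho/\eps)\eta_0,\qquad \eta_\eps=\frac1c\Lambda\zeta_\eps=\zeta_\eps+\frac{\rho}{c\eps}\chi'(\rho/\eps)\eta_0.
\]
These functions are continuous, belong to $L^{p_0}\cap L^\infty$, and satisfy $|\zeta_\eps|\le|\eta_\eps|\le C|\eta_0|$.

\begin{defn}
A field $U$ as above is an \emph{approximate profile} for $(u_0,\eps)$ if $U-K[\eta_\eps\circ Y]$ is constant. We then write $\eta=\eta_\eps\circ Y=\omega/r$ and $\zeta=\zeta_\eps\circ Y$.
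\end{defn}

We use two symmetries. For $e\in\R e_z$, the \emph{translate} $U(y+e)-e$ is an approximate profile for $(u_0,\eps)$, with label map $Y(y+e)$. For $R>0$, the \emph{dilate} $U^R(y)=U(Ry)/R$ is an approximate profile for $(R^{-1-\alpha}u_0,\eps/R)$, with label map $Y(Ry)/R$.

\begin{lem}\label{exist}
An approximate profile exists for every $\eps>0$.
\end{lem}

\begin{proof}
Let $\mathcal K$ be the set of solenoidal velocities that satisfy the growth and log-Lipschitz bounds of Proposition \ref{BS} with the norms of $\eta_\eps$. It is convex, and compact for locally uniform convergence. Since $Y$ preserves measure, $U\mapsto K[\eta_\eps\circ Y]$ maps $\mathcal K$ into itself.

Suppose that $U_j\to U$ in $\mathcal K$. The flows converge locally uniformly, by uniqueness of trajectories. So do the label maps, because the limit in Proposition \ref{label} is uniform on $\mathcal K$. Hence $\eta_\eps\circ Y_j$ converges locally uniformly and is bounded in $L^{p_0}$. Thus $K[\eta_\eps\circ Y_j]$ converges pointwise, and therefore in $\mathcal K$. The Schauder--Tychonoff theorem gives a fixed point.
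\end{proof}

\subsection{The Bernoulli function}

\begin{prop}\label{Bern}
For an approximate profile there exists $\Pi\in C^1(\R^3)$ such that
\begin{equation}\label{Pi}
\nabla\Pi=-cW-r\zeta W^\perp,\qquad W\cdot\nabla\Pi=-c|W|^2.
\end{equation}
If $\varphi\ge0$ is as in \eqref{transport} and has compact support, then for every bounded interval $I$,
\begin{equation}\label{action}
\int_{\{\Pi\in I\}}\varphi(Y)|W|^2\dd y\le\frac{|I|}c\int_{\R^3}|\Lambda\varphi|\dd x.
\end{equation}
Let $P=\Pi-\frac12|W|^2+\frac\alpha2\rho^2$ and $F=r(\eta-\zeta)W^\perp$. For every compactly supported Lipschitz field $\xi$,
\begin{equation}\label{weak}
\int\Big(U\cdot\big((3-\alpha)\xi+y\cdot\nabla\xi\big)-(U\otimes U):\nabla\xi-P\,\nabla\cdot\xi\Big)\dd y=\int F\cdot\xi\dd y.
\end{equation}
\end{prop}

\begin{proof}
The solenoidal field $re_\phi$ commutes with every axisymmetric field $V$. Hence
\begin{equation}\label{curl}
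\nabla\times(re_\phi\times V)=(\nabla\cdot V)\,re_\phi.
\end{equation}
By \eqref{transport}, $\nabla\cdot(\zeta W)=-c\eta$. So the continuous field $cW+r\zeta W^\perp$ is irrotational, which gives \eqref{Pi}.

Take a Lipschitz function $\beta$ with $\beta'=1_I$ and $|\beta|\le|I|$. The function $\varphi(Y)$ has compact support, so we may test \eqref{transport} with $\beta(\Pi)$. Since $Y$ preserves measure, this gives \eqref{action}.

Finally, the left-hand side of the first equation in \eqref{profile} equals $\omega W^\perp+cW+\nabla\Pi=F$.
\end{proof}

\section{The confinement of labels}

We show that a large ball contains only particles whose labels lie in a comparable ball. The constants depend on $M$, but not on $\eps$ or on the regularity of $u_0$. We argue by induction from large to small scales, and then estimate the force $F$. Set
\[
N(R)=\max_{\overline{B_R}}|Y|,\qquad \bar U_R=\frac1{|B_R|}\int_{B_R}U\dd y\in\R e_z.
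\]

\subsection{Small profiles}

\begin{defn}
An approximate profile is \emph{$m$-small} if
\begin{gather}
\int_{D_{16}}|\omega|\dd A\le m,\qquad |U(y)|\le\int_{D_{16}}\frac{|\omega(y')|}{d(y,y')}\dd A'+m\quad\text{in }B_8,\label{small1}\\
\int_{D_8\cap\{\Pi\in I\}}r|\zeta||W|^2\dd A\le m|I|\quad\text{for every bounded interval }I.\label{small2}
\end{gather}
\end{defn}

\begin{prop}\label{scale}
Suppose that $N(S)\le6S$ for all $S\ge R$. Then, for $S\ge R$ and $1\le s<2$,
\begin{equation}\label{osc}
\int_{D_S}|\omega|\dd A\le CS^c,\qquad \|U-\bar U_S\|_{L^s(B_S)}\le C_sS^{\frac3s-\alpha}.
\end{equation}
There are $p_1>2$ and $C(u_0)$, independent of $\eps$ and $S$, such that
\begin{equation}\label{high}
\|U-\bar U_S\|_{L^{p_1}(B_S)}\le C(u_0)S^{\frac3{p_1}-\alpha}.
\end{equation}
The dilate $U^R$ is $m$-small with $m=CR^{-1-\alpha}+|\bar U_R|/R$.
\end{prop}

\begin{proof}
The first bound follows from \eqref{eta0}, because $Y$ preserves measure and $|Y|\le6S$ in $B_S$. Since $c-2=-1-\alpha<0$, the last term in \eqref{BSbound} at radius $S$ is at most $CS^{-\alpha}$. Averaging \eqref{BSbound} gives $|\bar U_S-b|\le CS^{-\alpha}$. Thus
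\begin{equation}\label{point}
|U(y)-\bar U_S|\le\frac1{4\pi}\int_{B_{2S}}\frac{|\eta(y')|}{d(y,y')}\dd y'+CS^{-\alpha},\qquad y\in B_S.
\end{equation}
With \eqref{kernel}, this proves \eqref{osc}. In particular,
\begin{equation}\label{means}
|\bar U_{S'}-\bar U_S|\le CS^{-\alpha},\qquad S\le S'\le8S.
\end{equation}

Fix $s_0\in(1,q)$. Equimeasurability gives $\|\eta\|_{L^{s_0}(B_{2S})}\le C(u_0)S^{3/s_0-2-\alpha}$. The kernel $1/d$ is symmetric, so \eqref{kernel} and Young's inequality for integral operators give \eqref{high} with $1+1/p_1=1/s+1/s_0$. We have $p_1>2$ if $s_0$ is close to $1$ and then $s$ is close to $2$.

Condition \eqref{small1} for $U^R$ follows from \eqref{osc}, \eqref{point} and \eqref{means}. For \eqref{small2}, apply \eqref{action} to $\varphi=|\zeta_\eps|\,(1-\chi(\rho/48R))$. Then $\varphi(Y)=|\zeta|$ in $B_{8R}$ and $\int|\Lambda\varphi|\dd x\le CR^c$. After dilation, this constant becomes $CR^{c-2}$.
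\end{proof}

From now on $m\le m_0$, where $m_0>0$ is small and depends only on $\alpha$. We set
\begin{equation}\label{Q}
Q=\Pi-\frac c2\rho^2=P+\frac12|U|^2-y\cdot U.
\end{equation}
For an $m$-small profile, we fix the additive constant in $\Pi$ so that $Q$ has median zero in $(D_8,\mathrm dA)$. Let $T_k$ denote truncation at $\pm k$, and define the set of \emph{good radii} by
\[
\mathcal G=\{s\in[1,8]:\ |Q|\le\sqrt m\ \text{ on }\partial B_s\}.
\]

\begin{prop}\label{good}
An $m$-small profile satisfies
\begin{gather}
\|T_kQ\|_{W^{1,1}(D_8)}\le Cm\sqrt k,\qquad k\ge1,\label{BV}\\
|[1,8]\setminus\mathcal G|\le C\sqrt m,\qquad Q\le\Pi\le C\quad\text{in }B_7.\label{upper}
\end{gather}
\end{prop}

\begin{proof}
By \eqref{Pi}, $\nabla Q=-cU-r\zeta W^\perp$. By \eqref{small1}, $\int_{D_8}|U|\dd A\le Cm$. On $D_8\cap\{|Q|<k\}$, the values of $\Pi$ lie in an interval of length $Ck$. Since $r|\zeta|\le|\omega|$, the Cauchy--Schwarz inequality and \eqref{small2} give
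\[
\int_{D_8\cap\{|Q|<k\}}r|\zeta||W|\dd A\le m^{1/2}(Cmk)^{1/2}.
\]
Poincar\'e's inequality now gives \eqref{BV}.

The maximum of $|T_1Q|$ on a semicircle of radius $s\in[1,8]$ is controlled by its $W^{1,1}$ norm there. Hence $\int_1^8\max_{\partial B_s}|T_1Q|\dd s\le Cm$, which bounds the measure of the complement of $\mathcal G$.

Take $s\in\mathcal G\cap[7,8]$. The backward trajectory of almost every point of $B_7$ meets $\partial B_s$, and $\Pi$ does not decrease along it. This gives the upper bound.
\end{proof}

\subsection{The travel time}

\begin{lem}\label{time}
An $m$-small profile satisfies $N(1)\le\frac12(1+Cm^{1/4})N(2)$.
\end{lem}

\begin{proof}
Let $\delta=m^{1/4}$. By \eqref{upper}, there are good radii $s_0<\dots<s_J$ in $[1,2]$ with $s_0\le1+\delta$, $s_J\ge2-3\delta$, and consecutive gaps in $[\delta,3\delta]$. Let $s<s'$ be two consecutive radii.

Take $y\in\overline{B_s}$ with $Y(y)\ne0$. There are times $0\le t<t'$ with $|X_{-t}(y)|=s$ and $|X_{-t'}(y)|=s'$. By \eqref{Pi},
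\[
\int_t^{t'}|W(X_{-\tau}(y))|^2\dd\tau\le\frac{s'^2-s^2}2+\frac{2\sqrt m}c\le(s'-s)(s'+C\delta).
\]
The trajectory has length at least $s'-s$. The Cauchy--Schwarz inequality therefore gives
\[
t'\ge t'-t\ge\frac{s'-s}{s'+C\delta}\ge(1-C\delta)\log\frac{s'}s.
\]
By \eqref{Y}, $|Y(y)|\le e^{-t'}N(s')$. Thus $N(s)\le(s/s')^{1-C\delta}N(s')$. We multiply these inequalities and use the monotonicity of $N$.
\end{proof}

\subsection{Induction on scales}

\begin{lem}\label{confine}
There is $L_0=L_0(\alpha,M)\ge4$ with the following property. Every approximate profile has a translate such that, for all $R\ge L_0$,
\begin{equation}\label{conf}
N(R)\le3R,\qquad |\bar U_R|\le CR^{1-\nu}\le R/2,\qquad U^R\text{ is $m_0$-small}.
\end{equation}
\end{lem}

\begin{proof}
Consider the statement
\[
(H_L)\qquad N(R)\le3R\ \text{ for all }R\ge L,\qquad |\bar U_L|\le L^{1-\nu}.
\]
Note that $1-\nu>\max\{0,-\alpha\}$. By \eqref{Y}, $N(R)/R\to1$ as $R\to\infty$. Then \eqref{means} gives $\bar U_R=o(R^{1-\nu})$. So $(H_L)$ holds for all large $L$, depending on the profile.

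Assume $(H_L)$ with $L\ge2$. Then $N(R)\le6R$ for $R\ge L/2$. Summing \eqref{means} over dyadic scales gives $|\bar U_R|\le CR^{1-\nu}$ for these $R$. Hence $U^R$ is $CR^{-\nu}$-small. The constants here do not depend on $L$.

Let $L\ge L_0$ with $L_0$ large. Lemma \ref{time}, applied at the scales $2^jR$, gives
\[
\frac{N(R)}R\le\prod_{j\ge0}\big(1+C(2^jR)^{-\nu/4}\big)\le2,\qquad R\ge L/2.
\]
Translate by $e=\bar U_{L/2}$, for which $|e|\le L/4$. The new profile has $N(R)\le2(R+L/4)\le3R$ for $R\ge L/2$. Its mean over $B_{L/2}$ is at most $CL^{-\alpha}\le(L/2)^{1-\nu}$ in size, by \eqref{osc} and \eqref{means}. So it satisfies $(H_{L/2})$.

After finitely many steps, we reach $(H_L)$ with $L_0/2\le L<L_0$. The second paragraph then gives \eqref{conf}.
\end{proof}

We call such a translate \emph{centered}.

\subsection{The force}

We have no $L^1$ bound for $F$, because trajectories may wind rapidly where $\Pi$ is very negative. The orthogonality $F\cdot W=0$ gives a bound in a weaker norm.

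\begin{lem}\label{force}
Let $U$ be centered and $R\ge L_0$. For Lipschitz fields $\xi$ supported in $B_R$,
\begin{align}
\left|\int F\cdot\xi\dd y\right|&\le C(u_0,R)\,\eps^c\|\nabla\xi\|_{L^\infty},\label{force1}\\
\left|\int F\cdot\xi\dd y\right|&\le CR^2\eps^c\|\xi\|_{L^\infty}\qquad\text{if }\nabla\cdot\xi=0.\label{force2}
\end{align}
\end{lem}

\begin{proof}
The function $\varphi=\eta_\eps-\zeta_\eps$ is supported in $\{\eps\le\rho\le2\eps\}$, and
\[
\int\big(|\varphi|+|\Lambda\varphi|+\big|\Lambda|\varphi|\big|\big)\dd x\le C\eps^c.
\]
By \eqref{curl} and \eqref{transport}, $\nabla\times F=-r(\Lambda\varphi)(Y)e_\phi$. This field is continuous and compactly supported. Let $G$ be its usual Biot--Savart velocity. The circle integral in Proposition \ref{BS} and \eqref{kernel} give
\begin{equation}\label{G}
\|G\|_{L^s(B_S)}\le C_s\eps^cS^{\frac3s-1}\quad(1\le s<2),\qquad \int_{D_S}|G|\dd A\le C\eps^cS.
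\end{equation}
We have $F=G+\nabla h$ with $h\in C^1(\R^3)$. This proves \eqref{force2}.

Let $\mathcal G$ be the set of good radii of $U^R$. On $\{\rho\in R\mathcal G\}$, the values of $\Pi$ lie in an interval of length $CR^2$. By \eqref{action} for $|\varphi|$ and the Cauchy--Schwarz inequality,
\[
\int_{\{\rho\in R\mathcal G\}}|F|\dd A\le CR\eps^c.
\]
Also $\int_{D_{8R}}|W|\dd A\le C(R)$. So there is $S\in R\mathcal G$ such that the integrals of $\eps^{-c}|\nabla h|$ and $|W|$ over the semicircle of radius $S$ are at most $C(R)$. After adding a constant, $|h|\le C(R)\eps^c$ on $\partial B_S$.

Since $F\cdot W=0$, we have $W\cdot\nabla h=-W\cdot G$. Integrating $\nabla\cdot(|h|W)$ over $B_S$ gives
\[
3\int_{B_S}|h|\dd y\le\int_{\partial B_S}|h||W|+\int_{B_S}|W||G|\dd y\le C(u_0,R)\eps^c.
\]
For the last integral we used \eqref{high}, \eqref{conf}, and \eqref{G} with the exponent conjugate to $p_1$. Since $S\ge R$, \eqref{force1} follows.
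\end{proof}

\section{The absence of energy concentration}

In this section $U$ is an $m$-small profile with $m\le m_0$, and constants depend only on $\alpha$. For $k\ge2$, set
\[
E_k=\{y\in B_5:\ \Pi(y)<-k\}.
\]
We estimate the energy outside $E_k$ by truncating the stream function. We then bound the energy in $E_k$ by the energy in thin strips outside $E_k$.

\subsection{The region of bounded Bernoulli function}

The stream function of a solenoidal velocity $V$ is $\Psi(r,z)=\int_0^rV^z(s,z)s\dd s$. It satisfies $\nabla\Psi=rV^\perp$. Fix a radial $\kappa\in C_c^\infty(B_6)$ with $0\le\kappa\le1$ and $\kappa=1$ in $B_5$.

\begin{lem}\label{shallow}
Let $U'\in L^2_\loc(\R^3)$ be a solenoidal velocity, and let $\Psi$ be the stream function of $V=U-U'$. For $0<\ell\le1$ and $k\ge2$,
\begin{multline}\label{BM}
\int_{B_5\setminus E_k}|V|^2\dd y\le C\ell m+\left|\int\kappa\,U'\cdot V\dd y\right|\\
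+Ck\int_{B_6\cap\{|\Psi|\ge\ell\}}(1+|U'|)\Big(1+|U'|+\frac{|V|}\ell\Big)\dd y.
\end{multline}
\end{lem}

\begin{proof}
By mollification we may assume that $U'$ is smooth. Take a smooth function $\Theta$ with $\Theta(0)=0$ and $0\le\Theta'\le1$, such that $\Theta'=1$ on $[-1,1]$ and $\Theta'=0$ outside $[-2,2]$. Put $\gamma=\Theta'(\Psi/\ell)$.

The function $v=\ell\kappa\,\Theta(\Psi/\ell)$ vanishes on the axis. Hence $\int\nabla v\cdot U^\perp\dd A=\int v\omega\dd A$. With \eqref{small1}, this gives $|\int\kappa\gamma\,U\cdot V\dd y|\le C\ell m$. Therefore
\begin{equation}\label{BM1}
\int\kappa\gamma|V|^2\dd y\le C\ell m+\left|\int\kappa\,U'\cdot V\dd y\right|+\int_{B_6\cap\{|\Psi|\ge\ell\}}|U'||V|\dd y.
\end{equation}

Next, $\Pi_k=\max\{\Pi,-k\}$ is bounded by $Ck$ in $B_7$, by \eqref{upper}. By \eqref{Pi},
\[
c\int_{\{\Pi\ge-k\}}\kappa(1-\gamma)|W|^2\dd y=\int\Pi_k\,\nabla\cdot\big(\kappa(1-\gamma)W\big)\dd y.
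\]
Since $V\cdot\nabla\Psi=0$, we have $W\cdot\nabla\Psi=(U'-y)\cdot\nabla\Psi$. Thus
\[
|W\cdot\nabla\gamma|\le C\ell^{-1}(1+|U'|)|V|\,1_{\{|\Psi|\ge\ell\}}\quad\text{in }B_6.
\]
So the right-hand side of the preceding identity is bounded by the last term of \eqref{BM}. We conclude from \eqref{BM1} and $|V|^2\le2|W|^2+2|U'-y|^2$.
\end{proof}

\begin{prop}\label{shallow2}
We have $\int_{B_5\setminus E_2}|U|^2\dd y\le Cm^2\log(1/m)$.
\end{prop}

\begin{proof}
Let $\psi$ be the stream function of $U$. By \eqref{small1}, the integral of $|\nabla\psi|$ over the intersection of $D_8$ with any disk of radius $s$ is at most $Cms$. The mean of $\psi$ over $D_8$ is $O(m)$. The John--Nirenberg inequality, in the form \cite[Theorem 7.21]{GT}, gives
\[
\int_{D_8}\exp\big(|\psi|/(Cm)\big)\dd A\le C.
\]
Take $\ell=C_1m\log(1/m)$ with $C_1$ large. Then $|B_6\cap\{|\psi|\ge\ell\}|\le Cm^6$. Also $\|U\|_{L^{3/2}(B_6)}\le Cm$. By H\"older's inequality, the last term of \eqref{BM} with $U'=0$ and $k=2$ is at most $Cm^2$.
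\end{proof}

\subsection{The wells of the Bernoulli function}

Let $\mathcal E$ be the supremum of $|\int F\cdot\xi\dd y|$ over Lipschitz fields supported in $\overline{B_5}$ with $|\nabla\xi|\le1$. We write $Q_\pm=\max\{\pm Q,0\}$.

\begin{lem}\label{deep}
Let $k\ge2$ and $\delta=mk^{-1/2}$. There is a set $\Sigma_k$ with $E_k\subset\Sigma_k\subset B_5$ and $|\Sigma_k|\le C\delta$ such that
\begin{equation}\label{strip}
\int_{B_3\cap E_k}(|U|^2+|Q|)\dd y\le C\int_{\Sigma_k\setminus E_k}|U|^2\dd y+Cm\delta\log\frac1\delta+C\mathcal E.
\end{equation}
In particular,
\begin{equation}\label{energy}
\int_{B_3}|U|^2\dd y\le Cm^2\log\frac1m+C\mathcal E.
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: the strips.} Let $J_1$ and $J_2$ be the sets of values taken by $r$ and $z$ on $E_k$. In the cross-section, each horizontal or vertical line through a point of $E_k$ meets a semicircle with radius in $\mathcal G\cap[7,8]$. Between the two points, $Q$ rises from below $-k$ to at least $-1$. By Fubini's theorem and \eqref{BV},
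\[
(k-1)(|J_1|+|J_2|)\le Cm\sqrt k.
\]
So $|J_1|+|J_2|\le C\delta$. We set $\Sigma_k=\{y\in B_5:\ r\in J_1\text{ or }z\in J_2\}$.

By \eqref{BV} and \eqref{upper}, $Q_+|_{D_5}$ has an extension to $\R^2$ with $W^{1,1}$ norm at most $Cm$. Its integral over almost every horizontal or vertical line is thus at most $Cm$. Moreover, $\int_{\Sigma_k}d(y,y')^{-1}\dd y\le C\delta\log(1/\delta)$ for every $y'$. With \eqref{small1}, we obtain
\begin{equation}\label{lower}
\int_{\Sigma_k}(Q_++|U|)\dd y\le Cm\delta\log\frac1\delta,\qquad \int_{D_5}(Q_++|U|)\dd A\le Cm.
\end{equation}

\emph{Step 2: the momentum balance.} Let $\mathcal G'=\mathcal G\cap[4,5]$, and set
\[
\lambda_1(r)=|J_1\cap(0,r)|,\qquad \lambda_2(z)=|J_2\cap(-\infty,z)|,\qquad \kappa_1(\rho)=\frac{|\mathcal G'\cap(\rho,\infty)|}{|\mathcal G'|}.
\]
We use the test field $\xi=\kappa_1(\lambda_1e_r+\lambda_2e_z)$ in \eqref{weak}. Since $\lambda_1\le r$, we have $|\nabla\xi|\le C$. Put $\sigma=((U^r)^2-(U^z)^2)/2$. By \eqref{Q},
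\[
(U\otimes U):\nabla\xi+P\,\nabla\cdot\xi=\kappa_1\Big((\lambda_1'+\lambda_2')(Q+y\cdot U)+(\lambda_1'-\lambda_2')\sigma+\frac{\lambda_1}rP\Big)+\mathcal R,
\]
where
\[
|\mathcal R|\le C\delta\,(|U|^2+|U|+|Q|)\,1_{\{\rho\in\mathcal G'\}}.
\]
On good spheres $|Q|\le1$, so they do not meet $E_2$. Proposition \ref{shallow2}, \eqref{BV} and \eqref{lower} give $\int|\mathcal R|\dd y\le Cm\delta$.

For the hoop term we need only an upper bound. Since $P\le Q_++5|U|$ in $B_5$,
\[
\int\kappa_1\frac{\lambda_1}rP\dd y\le C\delta\int_{D_5}(Q_++|U|)\dd A\le Cm\delta.
\]
The factor $\lambda_1'-\lambda_2'=1_{J_1}(r)-1_{J_2}(z)$ vanishes on $E_k$ and on $B_5\setminus\Sigma_k$. Finally, $|\xi|+|y\cdot\nabla\xi|\le C(\delta+1_{\Sigma_k})$, so the terms linear in $U$ are controlled by \eqref{lower}. We keep the term with $Q_-$ on the left. Since $\kappa_1=1$ in $B_4$, we obtain
\begin{equation}\label{Qminus}
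\int_{B_4\cap E_k}Q_-\dd y\le C\int_{\Sigma_k\setminus E_k}|U|^2\dd y+Cm\delta\log\frac1\delta+C\mathcal E.
\end{equation}

\emph{Step 3: the energy in the wells.} Take $s\in\mathcal G\cap[3,4]$. The function $v=\min\{\Pi+k,0\}$ vanishes near $\partial B_s$. In $B_s$, \eqref{Pi} gives
\[
\nabla\cdot(vW)=-3v-c\,1_{E_k}|W|^2.
\]
Since $-v\le Q_-$, it follows that
\[
c\int_{B_s\cap E_k}|W|^2\dd y\le3\int_{B_s\cap E_k}Q_-\dd y.
\]
On $E_k$ we have $|Q|=Q_-\ge2$, and hence $|U|^2\le2|W|^2+CQ_-$. So \eqref{Qminus} gives \eqref{strip}. Taking $k=2$ and using Proposition \ref{shallow2} gives \eqref{energy}.
\end{proof}

\section{The existence of self-similar solutions}

We now let $u_0$ be as in Theorem \ref{main}. We choose a sequence of approximate profiles, prove that it converges strongly, and show that the limit attains the initial datum.

\subsection{Uniform energy bounds}

Choose smooth functions $f_n$, constant near $0$ and $\pi$, that satisfy the mean condition in \eqref{data}, are bounded in $BV$, and converge to $f$ in $L^1$. The corresponding data $u_{0,n}$ are regular with a common bound $M$, and $u_{0,n}\to u_0$ in $L^1_\loc$. If $u_0$ is regular, we take $u_{0,n}=u_0$.

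Next choose $R_n\ge L_0+n$ such that $C(u_{0,n})^2\le\log R_n$, with the constant from \eqref{high}. Then choose $\eps_n\le1$ such that $C(u_{0,n},7R_n)\eps_n^c\le1/n$, with the constant from \eqref{force1}. Let $U_n$ be a centered approximate profile for $(u_{0,n},\eps_n)$. It exists by Lemmas \ref{exist} and \ref{confine}. We write $b_n(R)$ for its mean over $B_R$.

\begin{prop}\label{uniform}
For all $n$ and $R\ge L_0$,
\begin{equation}\label{unif}
\int_{B_R}|U_n-b_n(R)|^2\dd y\le CR^{3-2\alpha}\log R.
\end{equation}
\end{prop}

\begin{proof}
For $R\ge R_n$, this follows from \eqref{high} and the choice of $R_n$. Let $R\le R_n$. Translate $U_n$ by $e=b_n(R)$, for which $|e|\le R/2$. The translate has $N(S)\le6S$ for $S\ge R$. Its mean over $B_R$ is $O(R^{-\alpha})$, by \eqref{osc} and \eqref{means}. By Proposition \ref{scale}, its dilate by $R$ is $m$-small with $m=CR^{-1-\alpha}$. We may assume that $L_0$ was fixed so large that $m\le m_0$.

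The force of a dilate is $F(Ry)/R$. So \eqref{force1} and the choice of $\eps_n$ give $\mathcal E\le R^{-5}/n$. We apply \eqref{energy} and multiply by $R^5$.
\end{proof}

By \eqref{unif} and \eqref{conf}, a subsequence of $U_n$ converges weakly in $L^2_\loc$ to a solenoidal velocity $U$.

\subsection{Strong convergence}

\begin{lem}\label{strong}
We have $U_n\to U$ in $L^2_\loc(\R^3)$. If $\Pi_n$ is normalized to have mean zero in $B_1$, then a subsequence of $\Pi_n$ converges in $L^1_\loc(\R^3)$.
\end{lem}

\begin{proof}
Fix $R\ge L_0$ and dilate all fields by $R$, keeping the same notation. The profiles $U_n$ are then $m_0$-small, and $\mathcal E_n\to0$. We normalize $Q_n$ by its median, as in Section 3.

We apply Lemma \ref{shallow} to $U_n$ with $U'=U$. The differences $V_n=U_n-U$ tend weakly to zero in $L^2(B_8)$. Their stream functions $\Psi_n$ tend weakly to zero in $H^1(D_8)$, and hence in measure. For fixed $k$ and $\ell$, the last two terms in \eqref{BM} therefore tend to zero. Letting $\ell\to0$ gives
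\begin{equation}\label{off}
\lim_{n\to\infty}\int_{B_5\setminus E_{k,n}}|U_n-U|^2\dd y=0\qquad\text{for every }k\ge2.
\end{equation}

Let $\Sigma_{k,n}$ be the sets from Lemma \ref{deep}. Their measure is $O(k^{-1/2})$, uniformly in $n$. Hence
\[
a_k=\sup_n\int_{\Sigma_{k,n}}|U|^2\dd y\to0\quad\text{as }k\to\infty.
\]
By \eqref{off} and \eqref{strip},
\begin{equation}\label{on}
\limsup_{n\to\infty}\int_{B_3\cap E_{k,n}}(|U_n|^2+|Q_n|)\dd y\le Ca_k+Ck^{-1/2}\log k.
\end{equation}
Since $E_{k,n}\subset\Sigma_{k,n}$, \eqref{off} and \eqref{on} give $U_n\to U$ in $L^2(B_3)$.

For each $k$, the sequence $T_kQ_n$ is precompact in $L^1(B_3)$, by \eqref{BV}. By \eqref{upper} and \eqref{on}, $\limsup_n\|Q_n-T_kQ_n\|_{L^1(B_3)}$ tends to zero as $k\to\infty$. So $Q_n$ is precompact in $L^1(B_3)$. This remains true after the change of normalization. Since $R$ is arbitrary, a diagonal argument completes the proof.
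\end{proof}

\subsection{The initial condition}

For a velocity $V$, we write $V_{[R]}(y)=R^\alpha V(Ry)$. The bounds \eqref{osc} and \eqref{unif} pass to the limit $U$.

\begin{prop}\label{trace}
Let $\xi=\nabla\times\Xi$ with $\Xi\in C_c^\infty(\R^3;\R^3)$. Then
\begin{equation}\label{rate}
\left|\int(U_{[R]}-u_0)\cdot\xi\dd y\right|\le C(\xi)R^{-\nu},\qquad R\ge L_0.
\end{equation}
\end{prop}

\begin{proof}
Let $I_n(R)=\int(U_n)_{[R]}\cdot\xi\dd y$ and $\xi_R=\xi(\cdot/R)$. By \eqref{weak},
\[
RI_n'(R)=-R^{\alpha-3}\int\big((U_n\otimes U_n):\nabla\xi_R+F_n\cdot\xi_R\big)\dd y.
\]
We split $U_n$ into its mean and its oscillation on a ball of radius $C(\xi)R$ that contains the support of $\xi_R$. The term quadratic in the mean integrates to zero. By \eqref{unif}, \eqref{conf}, \eqref{osc} and \eqref{force2},
\[
|RI_n'(R)|\le C(\xi)\big(R^{-1-\alpha}\log R+R^{-\nu}+R^{\alpha-1}\big)\le C(\xi)R^{-\nu}.
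\]

Now fix $n$ and let $R\to\infty$. By \eqref{Y}, $Y_n(Ry)/R\to y$. So $R^{2+\alpha}\eta_n(Ry)\to\omega_{0,n}(y)/r$ for $y\ne0$. These functions are bounded in $L^{q,\infty}$ with $q>1$, so they converge in $L^1_\loc$. Integration by parts gives $I_n(R)\to\int u_{0,n}\cdot\xi\dd y$.

We integrate the bound for $I_n'$ from $R$ to infinity, and then let $n\to\infty$.
\end{proof}

This identifies the datum up to a constant, which we now remove.

\begin{lem}\label{datum}
There is $e\in\R e_z$ such that $(U-e)_{[R]}\to u_0$ in $L^s_\loc(\R^3)$ as $R\to\infty$, for $1\le s<2$. If $u_0$ is regular, this also holds for $s=2$.
\end{lem}

\begin{proof}
Take a radial $\varrho\in C_c^\infty(B_1)$ with integral one, and set
\[
e(R)=\int(U-u_0)(Ry)\varrho(y)\dd y\in\R e_z,\qquad w_R=(U-e(R))_{[R]}-u_0.
\]
Then $\int w_R\varrho\dd y=0$. By \eqref{osc}, the mean of $|w_R|^s$ over $B_S$ is at most $C_sS^{s(1-\nu)}$ for $S\ge1$. The fields $w_R$ are solenoidal, and their curls are locally bounded measures. So they are precompact in $L^1_\loc$, and by interpolation in $L^s_\loc$ for $s<2$. For regular data, \eqref{high} gives precompactness in $L^2_\loc$.

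By \eqref{rate}, each limit of $w_R$ is irrotational. It is therefore harmonic with sublinear growth, hence constant, and hence zero. Thus $w_R\to0$.

Write $y\varrho=\nabla\varrho_1$ with a radial $\varrho_1\in C_c^\infty(\R^3)$. We have
\[
e_z\Delta\varrho_1=\nabla\partial_z\varrho_1-\nabla\times\nabla\times(\varrho_1e_z).
\]
Since $U-u_0$ is solenoidal, \eqref{rate} gives
\[
Re'(R)\cdot e_z=-R^{-\alpha}\int(U_{[R]}-u_0)\cdot e_z\,\Delta\varrho_1\dd y=O(R^{-\alpha-\nu}).
\]
If $\alpha\ge0$, let $e=\lim_{R\to\infty}e(R)$. If $\alpha<0$, let $e=0$. In both cases $R^\alpha(e(R)-e)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{strong}, along a subsequence, $U_n\to U$ in $L^2_\loc$, while $\Pi_n\to\Pi$ and $P_n\to P$ in $L^1_\loc$. The choice of $\eps_n$ gives $F_n\to0$ in distributions. Passing to the limit in \eqref{weak} gives \eqref{profile}. By \eqref{Pi}, every approximate profile satisfies \eqref{law}. The strong convergence allows us to pass to the limit there as well.

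We replace $U$ by $U(y+e)-e$, with $e$ from Lemma \ref{datum}. This translates $W$. We translate $\Pi$ in the same way, and define $P$ by the formula in (iii). Equations \eqref{profile} and \eqref{law} are preserved. Since $e/R\to0$, we now have $U_{[R]}\to u_0$ in the spaces of Lemma \ref{datum}.

In particular, $|\bar U_R|\le CR^{-\alpha}$. So \eqref{osc} and \eqref{unif} give \eqref{bounds}. As $u(\cdot,t)=U_{[1/\lambda]}$, the continuity assertions in (ii) and (iv) follow. By \eqref{bounds}, the energy of $u(\cdot,t)$ in a fixed ball is $O(\log(1/t))$ as $t\to0$. This is integrable in time. Hence the weak form of \eqref{euler} against solenoidal test fields extends to $t=0$ with the datum $u_0$.

Finally, for regular data, $\omega_n/r$ is bounded in $L^{q,\infty}(\R^3)$ by equimeasurability. This gives the remaining assertion of (iv).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abe} K. Abe, \emph{Existence of homogeneous Euler flows of degree $-\alpha\notin[-2,0]$}, arXiv:2305.05987.

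\bibitem{BM} L. Boccardo and F. Murat, \emph{Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations}, Nonlinear Anal. 19 (1992), 581--597.

\bibitem{Choi} H. Choi, \emph{Self-similar solutions of the two-dimensional incompressible Euler equation from large initial data}, arXiv:2607.19700.

\bibitem{CIV} P. Constantin, M. Ignatova and V. Vicol, \emph{On putative self-similarity for incompressible 3D Euler}, arXiv:2602.17570.

\bibitem{Del91} J.-M. Delort, \emph{Existence de nappes de tourbillon en dimension deux}, J. Amer. Math. Soc. 4 (1991), 553--586.

\bibitem{Del92} J.-M. Delort, \emph{Une remarque sur le probl\`eme des nappes de tourbillon axisym\'etriques sur $\R^3$}, J. Funct. Anal. 108 (1992), 274--295.

\bibitem{DM} R. J. DiPerna and A. Majda, \emph{Reduced Hausdorff dimension and concentration-cancellation for two dimensional incompressible flow}, J. Amer. Math. Soc. 1 (1988), 59--95.

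\bibitem{Elg} T. M. Elgindi, \emph{Finite-time singularity formation for $C^{1,\alpha}$ solutions to the incompressible Euler equations on $\R^3$}, Ann. of Math. 194 (2021), 647--727.

\bibitem{Ell13} V. Elling, \emph{Algebraic spiral solutions of 2d incompressible Euler}, J. Differential Equations 255 (2013), 3749--3787.

\bibitem{Ell16} V. Elling, \emph{Self-similar 2d Euler solutions with mixed-sign vorticity}, Comm. Math. Phys. 348 (2016), 27--68.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{HQSZ} T. Y. Hou, X. Qin, P. Song and W. Zhang, \emph{Self-similar solutions of the 2D incompressible Euler equations via a Lagrangian construction}, arXiv:2610.25783.

\bibitem{JS} H. Jia and V. \v Sver\'ak, \emph{Local-in-space estimates near initial time for weak solutions of the Navier--Stokes equations and forward self-similar solutions}, Invent. Math. 196 (2014), 233--265.

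\bibitem{JX06} Q. Jiu and Z. Xin, \emph{On strong convergence to 3-D axisymmetric vortex sheets}, J. Differential Equations 223 (2006), 33--50.

\bibitem{JX07} Q. Jiu and Z. Xin, \emph{On strong convergence to 3D steady vortex sheets}, J. Differential Equations 239 (2007), 448--470.

\bibitem{NRS} J. Ne\v cas, M. R\r u\v zi\v cka and V. \v Sver\'ak, \emph{On Leray's self-similar solutions of the Navier--Stokes equations}, Acta Math. 176 (1996), 283--294.

\bibitem{SWZ23} F. Shao, D. Wei and Z. Zhang, \emph{Self-similar algebraic spiral solution of 2-D incompressible Euler equations}, arXiv:2305.05182.

\bibitem{SWZ25} F. Shao, D. Wei and Z. Zhang, \emph{Self-similar algebraic spiral vortex sheets of 2-D incompressible Euler equations}, arXiv:2505.03309.

\bibitem{Shv} R. Shvydkoy, \emph{Homogeneous solutions to the 3D Euler system}, Trans. Amer. Math. Soc. 370 (2018), 2517--2535.

\end{thebibliography}

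\end{document}
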